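# A short construction of nanopteron-stegoton traveling waves in spring dimer FPUT lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Faver's theorem that a Fermi–Pasta–Ulam–Tsingou lattice with alternating smooth springs carries slightly supersonic nanopterons. Once the resonance is projected out, the long wave problem is a regular perturbation of the KdV profile equation. We solve it for each ripple amplitude and then select the amplitude by the intermediate value theorem. For one value of the ratio of the quadratic spring coefficients, the leading coefficient of the selection equation vanishes. This case appears to have been overlooked, and we settle it in an appendix.

## 1. Introduction

### 1.1. The lattice equations

A spring dimer is an infinite chain of equal masses joined by two kinds of springs in alternation. With unit masses, the relative displacements satisfy

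$$\ddot r_j=F_{j+1}(r_{j+1})-2F_j(r_j)+F_{j-1}(r_{j-1}),\qquad F_{j+2}=F_j.\tag{1.1}$$

The forces are

$$F_i(r)=\kappa_ir+\beta_ir^2+r^3N_i(r),\qquad \kappa_1>\kappa_2>0,\quad N_i\in C^\infty.$$

### 1.2. Nondimensionalization

If $\beta_2\ne0$, a change of units gives $\kappa_1=\kappa$, $\beta_1=\beta$ and $\kappa_2=\beta_2=1$, as in [F1]. We state the theorem in these units. In the proofs we retain all four coefficients, write $\kappa=\kappa_1/\kappa_2$, and set

$$z_0=\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2},\qquad \alpha=\frac{z_0}{3}\,\frac{1-\kappa+\kappa^2}{(1+\kappa)^2},\qquad \gamma=\frac{z_0^2}{2}\left(\frac{\beta_1}{\kappa_1^3}+\frac{\beta_2}{\kappa_2^3}\right).$$

The speed of sound is $\sqrt{z_0}$. We always assume $\gamma\ne0$, that is, $\beta\ne-\kappa^3$.

### 1.3. Main results

A nanopteron, in Boyd's terminology [Bo], is a localized core superposed on an extremely small periodic ripple. We prove the main theorem of [F1]. Its precise form is Corollary 5.3.

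**Theorem 1.1.** *Let $\kappa>1$, $\beta\ne0$ and $\beta\ne-\kappa^3$. For every sufficiently small $\epsilon>0$, the lattice (1.1) has a traveling wave of speed $c=\sqrt{z_0+\epsilon^2}$ that is the sum of*

- *an exponentially localized core, equal up to $O(\epsilon^3)$ to a KdV $\operatorname{sech}^2$ profile with amplitude of order $\epsilon^2$;*
- *a periodic ripple whose frequency is of order one and whose amplitude is small beyond all orders of $\epsilon$.*

The proof in [F1] builds on the mass dimer analysis of Faver and Wright [FW], which descends from Beale [Be] and Amick and Toland [AT]. It diagonalizes the system and solves for two decaying corrections and the ripple amplitude simultaneously, by an iteration that is bounded in one norm and contracts in another. Each of some twenty terms needs mapping, Lipschitz and bootstrap estimates. Refinements of this method for other equations appear in [HW, JW, F2].

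Faver and Hupkes [FH] gave a second construction using spatial dynamics and Lombardi's theory [Lo]; see also [DS] for the mass dimer. It yields exponentially small ripples, but the springs must be analytic and the ripples carry a phase shift.

Our proof rests on three observations.

1. No diagonalization is needed. The linear part is one explicit matrix multiplier, and one estimate on its symbol controls both the KdV limit and the resonance.
2. If the ripple amplitude is frozen, the core comes from an ordinary contraction in a single space. The higher order terms enter that contraction only through pointwise bounds.
3. The remaining scalar equation needs only continuity in the amplitude. This removes the Lipschitz estimates that lose spatial decay and force the use of two norms.

Several ingredients are borrowed. The ansatz is Beale's. The cancelation at wavenumber zero and the comparison with KdV in operator norm come from Friesecke and Pego [FP]; a related comparison is used for nanopterons in [F2]. Removing the resonance with a rank-one projection and bounding an oscillatory integral follow [FW]. The periodic waves are built as in Crandall and Rabinowitz [CR], and the order of solution is that of a Lyapunov–Schmidt reduction. We assume no result from these papers.

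Sections 2–5, with the standard facts in Appendix A, prove the theorem for all $\beta$ except one value $\beta_*(\kappa)\le0$. The argument of [F1] does not cover that value either (Remark 5.4). Appendix B treats it.

Constants never depend on $\epsilon$, and $O(\epsilon^\infty)$ means $O(\epsilon^n)$ for every $n$. Products and powers of vectors are taken componentwise, and a dot denotes the scalar product.

## 2. The Traveling Wave Equations

### 2.1. The traveling wave ansatz

Let $r_j(t)=p_1(j-ct)$ for odd $j$ and $r_j(t)=p_2(j-ct)$ for even $j$. Put $z=c^2$, $D=-i\partial$, $M=\operatorname{diag}(\kappa_1,\kappa_2)$ and $B=\operatorname{diag}(\beta_1,\beta_2)$. Then (1.1) becomes

$$\Lambda(D)p=L(D)G(p),\qquad G(p)=Bp^2+p^3N(p),\tag{2.1}$$

where $N(p)=(N_1(p_1),N_2(p_2))$ and

$$L(k)=\begin{bmatrix}2&-2\cos k\\-2\cos k&2\end{bmatrix},\qquad \Lambda(k)=zk^2I-L(k)M=\begin{bmatrix}zk^2-2\kappa_1&2\kappa_2\cos k\\2\kappa_1\cos k&zk^2-2\kappa_2\end{bmatrix}.$$

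### 2.2. The Friesecke–Pego cancelation

Direct multiplication gives $\det\Lambda=-k^2d$ and $(\operatorname{adj}\Lambda)L=-k^2A$, where

$$d(k)=2(\kappa_1+\kappa_2)z-z^2k^2-4\kappa_1\kappa_2\frac{\sin^2k}{k^2},\qquad A(k)=4\frac{\sin^2k}{k^2}\operatorname{diag}(\kappa_2,\kappa_1)-zL(k).$$

Both are entire and even, and $A$ is symmetric. Our multiplier is

$$m:=\Lambda^{-1}L=A/d.$$

**Lemma 2.1.**

**(i)** *At $z=z_0$, the function $d$ has exactly one positive zero $\Omega_0$, and it is simple. This zero is an analytic function of $\kappa\in(1,\infty)$ alone, with positive derivative, and it takes the value $\pi/2$.*

**(ii)** *For $z$ near $z_0$, let $\Omega$ be the zero that continues $\Omega_0$. Then $z\Omega^2>2\kappa_2$. With*

$$\nu=-\frac{2\kappa_1\cos\Omega}{z\Omega^2-2\kappa_2},\qquad \mathbf e=(1,\nu),$$

*we have $\Lambda(\Omega)\mathbf e=0$, $A(\Omega)\in\mathbb R\,\mathbf e\mathbf e^T$ and $\nu^2<\kappa$.*

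*Proof.* At $z=z_0$,

$$d(k)=4\kappa_1\kappa_2k^2\left(\Gamma(k)-\frac{\kappa}{(1+\kappa)^2}\right),\qquad\Gamma(k)=\frac{k^2-\sin^2k}{k^4}.$$

With $y=2k$ we have $-2k^5\Gamma'(k)=y^2+y\sin y-4+4\cos y$. The right side vanishes at $0$ and has derivative $(2+\cos y)\big(y-\frac{3\sin y}{2+\cos y}\big)$. The last factor vanishes at $0$ and has derivative $\big(\frac{1-\cos y}{2+\cos y}\big)^2$. Hence $\Gamma'<0$ on $(0,\infty)$, and $\Gamma$ decreases from $1/3$ to $0$. Since $\kappa/(1+\kappa)^2$ decreases from $1/4$ to $0$ and $\Gamma(\pi/2)<1/4$, part (i) follows.

Next, $\det\Lambda=(zk^2-2\kappa_1)(zk^2-2\kappa_2)-4\kappa_1\kappa_2\cos^2k$ is nonpositive when $zk^2=2\kappa_1$ and positive for large $k$. So $z_0\Omega_0^2\ge2\kappa_1>2\kappa_2$, and $z\Omega^2>2\kappa_2$ by continuity. The second row of $\Lambda(\Omega)$ shows that $\mathbf e$ spans its kernel. Since $\Lambda A=dL$, the columns of the symmetric matrix $A(\Omega)$ are multiples of $\mathbf e$. Finally, $\det\Lambda(\Omega)=0$ gives $\nu^2=\kappa(z\Omega^2-2\kappa_1)/(z\Omega^2-2\kappa_2)<\kappa$. ∎

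We write $\nu_0$ for the value of $\nu$ at $z=z_0$. It depends only on $\kappa$.

### 2.3. The long wave scaling

Take $z=z_0+\epsilon^2$ and $\omega=\Omega/\epsilon$, and fix $q\in(0,\alpha^{-1/2})$. The scaling $p(x)=\epsilon^2U(X)$, $X=\epsilon x$, replaces $m(D)$ by $\epsilon^2m(\epsilon D)$ and $G$ by

$$G_\epsilon(U)=Q(U)+\epsilon^2U^3N(\epsilon^2U),\qquad Q(U)=BU^2.$$

Let

$$\mathbf b=(1/\kappa_1,1/\kappa_2),\qquad m_0(K)=\frac{z_0^2}{2}\,\frac{\mathbf b\mathbf b^T}{1+\alpha K^2}.$$

**Lemma 2.2.** *For small $\epsilon$, the only zeros of $d(\epsilon K)$ in $|\operatorname{Im}K|\le q$ are the simple zeros $\pm\omega$, and*

$$|\epsilon^2m(\epsilon K)-m_0(K)|\le\frac{C\epsilon}{1+\epsilon|K|}\qquad\text{for }|\operatorname{Im}K|=q.\tag{2.2}$$

*Proof.* Put $k=\epsilon K$. Since $\alpha q^2<1$, we have $\operatorname{Re}(\epsilon^2+\alpha k^2)\ge C^{-1}(\epsilon^2+|k|^2)$ in the strip. For $|k|\le\delta_0$, with $\delta_0$ small and fixed, Taylor expansion therefore gives

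$$d=2(\kappa_1+\kappa_2)(\epsilon^2+\alpha k^2)\big(1+O(|k|^2)\big),\qquad A=(\kappa_1+\kappa_2)z_0^2\,\mathbf b\mathbf b^T+O(\epsilon^2+|k|^2).$$

In this region $d\neq0$ and the left side of (2.2) is $O(\epsilon^2)$.

Now let $|k|\ge\delta_0$. The function $d(k)/(k^2-\Omega^2)$ is continuous in $(k,z)$, is nonzero for real $k\ne0$ when $z=z_0$, and tends uniformly to $-z^2$ as $|\operatorname{Re}k|\to\infty$. So it is bounded away from zero for small $\epsilon$. On $|\operatorname{Im}k|=q\epsilon$ this gives $|d|\ge C^{-1}\epsilon(1+|k|)^2$. As $A$ is bounded and $|m_0|\le C\epsilon^2|k|^{-2}$, (2.2) follows. ∎

### 2.4. The long wave limit

Let $H_q^r$ be the space with norm $\|f\|_r=\|\cosh(q\,\cdot)f\|_{H^r}$, and let $E_q^r$ consist of the even $\mathbb R^2$-valued functions in it. The operator $T_0=m_0(D)$ is bounded from $E_q^r$ to $E_q^{r+2}$. The limiting equation $U=T_0Q(U)$ is solved by

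$$\boldsymbol\sigma=\sigma\mathbf b,\qquad\sigma(X)=\frac{3}{2\gamma}\operatorname{sech}^2\left(\frac{X}{2\sqrt\alpha}\right),$$

because $\sigma-\alpha\sigma''=\gamma\sigma^2$.

**Lemma 2.3.** *The operator $\mathcal A=I-T_0Q'(\boldsymbol\sigma)$ is invertible on $E_q^r$ for each $r\ge1$.*

*Proof.* Since $\sigma$ and its derivatives decay, multiplication by $Q'(\boldsymbol\sigma)$ is compact from $E_q^r$ to $E_q^{r-1}$. By the Fredholm alternative it suffices to prove injectivity. An element of the kernel has the form $w\mathbf b$ with $w-\alpha w''=2\gamma\sigma w$. The odd function $\sigma'$ solves the same equation, and the Wronskian of these two decaying solutions is zero. So $w$ is an even multiple of $\sigma'$, and $w=0$. ∎

## 3. Periodic Solutions

We construct the ripples in the unscaled variable, where nothing is singular.

**Theorem 3.1.** *For $z$ near $z_0$ and $|a|$ small, (2.1) has a solution $a\phi^a(\xi^ax)$ with $\phi^a$ smooth, even and $2\pi$-periodic. Moreover $\phi^0=\mathbf e\cos$, $\xi^0=\Omega$ and, uniformly in $z$,*

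$$\|\phi^a\|_{C^r}\le C_r,\qquad\|\phi^a-\phi^{a'}\|_{L^\infty}+|\xi^a-\xi^{a'}|\le C|a-a'|.$$

*Proof.* By Lemma 2.1, near $k=\Omega$ we can write

$$m(k)=\frac{\mu\,\mathbf e\mathbf e^T}{k-\Omega}+m_*(k),\qquad\Lambda(k)\mathbf e=(k-\Omega)\mathbf w(k),$$

with $\mu\in\mathbb R$ and $m_*,\mathbf w$ analytic. Thus $L=\Lambda m=\mu\mathbf w\mathbf e^T+\Lambda m_*$.

For $\xi$ near $\Omega$ and $f=\sum_{n\ge0}f_n\cos(ny)$, set

$$P_\xi f=-M^{-1}f_0+m_*(\xi)f_1\cos y+\sum_{n\ge2}m(n\xi)f_n\cos(ny).$$

The points $n\xi$, $n\ge2$, stay away from the zeros of $d$, and both $m$ and $m'$ are $O(n^{-2})$ there. So $P_\xi:H^r_{\rm per}\to H^{r+2}_{\rm per}$ is uniformly bounded, and $P_\xi$ is Lipschitz in $\xi$ as an operator on $H^1_{\rm per}$. Consider the system

$$\phi=\mathbf e\cos+P_\xi f,\qquad\xi=\Omega+\mu\,\mathbf e\cdot f_1,\qquad\text{where } f=aB\phi^2+a^2\phi^3N(a\phi).\tag{3.1}$$

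On bounded subsets of $H^1_{\rm per}$, both $f$ and its Lipschitz constant in $\phi$ are $O(|a|)$, and $f$ is Lipschitz in $a$. Hence (3.1) is a contraction on a fixed ball about $(\mathbf e\cos,\Omega)$, and its fixed point is Lipschitz in $a$. The smoothing of $P_\xi$ bounds $\phi$ in every $H^r_{\rm per}$ by induction.

Since $af=G(a\phi)$, it remains to check that $\Lambda(n\xi)\phi_n=L(n\xi)f_n$ for all $n$. This is immediate for $n\ne1$. For $n=1$,

$$\Lambda(\xi)\phi_1=(\xi-\Omega)\mathbf w+\Lambda m_*f_1=(\mu\mathbf w\mathbf e^T+\Lambda m_*)f_1=L(\xi)f_1.\qquad∎$$

In long wave variables the ripples are $\psi^a(X)=a\,\phi^{\epsilon^2a}(\xi^{\epsilon^2a}X/\epsilon)$. The map $a\mapsto\psi^a(X)/a$ has Lipschitz constant at most $C\epsilon(1+|X|)$ and equals $\mathbf e\cos(\omega X)$ at $a=0$. So for $|a|,|a'|\le1$,

$$\|\psi^a\|_{W^{r,\infty}}\le C_r|a|\epsilon^{-r},\tag{3.2}$$

$$|\psi^a(X)-\psi^{a'}(X)-(a-a')\mathbf e\cos(\omega X)|\le C\epsilon(|a|+|a'|)\,|a-a'|\,(1+|X|).\tag{3.3}$$

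## 4. The Nanopteron Equations

### 4.1. Beale's ansatz

We seek $p(x)=\epsilon^2(U+\psi^a)(\epsilon x)$ with $U\in E_q^1$. Since the ripple is an exact solution, (2.1) reduces to

$$\Lambda(\epsilon D)U=\epsilon^2L(\epsilon D)g(U,a),\qquad g(U,a):=G_\epsilon(U+\psi^a)-G_\epsilon(\psi^a).\tag{4.1}$$

The fundamental theorem of calculus gives

$$g(U,a)=Q(U)+2BU\psi^a+\epsilon^2U\,h_\epsilon(U,\psi^a),\tag{4.2}$$

where $h_\epsilon$ and each of its derivatives are bounded on bounded sets, uniformly in $\epsilon$. Applied twice, it gives for bounded $U$ the pointwise formula

$$g(U,a)=G_\epsilon(U)+2BU\psi^a+O(\epsilon^2|U||\psi^a|).\tag{4.3}$$

### 4.2. Removing the resonance

The poles of $m(\epsilon K)$ at $\pm\omega$ lead us to the functional

$$\iota[g]=\int_{\mathbb R}\mathbf e\cdot g(X)\cos(\omega X)\,dX.$$

Integrating by parts $r$ times gives

$$|\iota[g]|\le C_r\epsilon^r\|g\|_r.\tag{4.4}$$

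Let $\chi_0(X)=\pi^{-1/2}e^{-X^2}(1,0)$ and $\chi=2(1+e^{-\omega^2})^{-1}\chi_0\cos(\omega\,\cdot)$. Then $\iota[\chi]=1$ and $\|\chi\|_r\le C_r\epsilon^{-r}$. So the projection $\Pi g=g-\iota[g]\chi$ onto $\ker\iota$ is uniformly bounded on each $E_q^r$. Define

$$T_\epsilon=\epsilon^2m(\epsilon D)\Pi.$$

**Proposition 4.1.** *For small $\epsilon$ and $g\in E_q^r$,*

$$\|T_\epsilon g\|_{r+1}\le C_r\|g\|_r\quad(r\ge0),\qquad\|(T_\epsilon-T_0)g\|_r\le C_r\epsilon\|g\|_r\quad(r\ge1).$$

*Proof.* Since $\Pi g$ is even and lies in $\ker\iota$, we have $\mathbf e\cdot\widehat{\Pi g}(\pm\omega)=0$. By Lemmas 2.1(ii) and 2.2, $m(\epsilon K)\widehat{\Pi g}(K)$ is analytic in $|\operatorname{Im}K|<q$. Also $m(\epsilon K)=O(|K|^{-2})$ at infinity for each $\epsilon$. By the Paley–Wiener theorem (Appendix A), $T_\epsilon g\in E_q^{r+2}$, and its norms can be computed on the lines $|\operatorname{Im}K|=q$.

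The right side of (2.2) is at most $C/(1+|K|)$, which gives the first bound. It is also at most $C\epsilon$, so $\|T_\epsilon g-T_0\Pi g\|_r\le C_r\epsilon\|g\|_r$. Finally,

$$\|T_0\Pi g-T_0g\|_r\le C_r|\iota[g]|\,\|\chi\|_{r-1}\le C_r\epsilon\|g\|_r.\qquad∎$$

Because $\Lambda m=L$, equation (4.1) follows from the *nanopteron equations*

$$U=T_\epsilon g(U,a),\qquad\iota[g(U,a)]=0.\tag{4.5}$$

## 5. Existence and Properties of Solutions

### 5.1. Existence of nanopteron solutions

Set

$$\upsilon=\left(\frac{\beta_1}{\kappa_1}+\nu_0^2\frac{\beta_2}{\kappa_2}\right)\int_{\mathbb R}\sigma\,dX.\tag{5.1}$$

**Proposition 5.1.** *For small $\epsilon$ and $|a|\le\epsilon$, the first equation in (4.5) has a unique solution $U^a$ in a fixed small ball about $\boldsymbol\sigma$ in $E_q^1$. Put $\Phi(a)=\iota[g(U^a,a)]$, and let $r\ge1$ and $R>0$.*

**(i)** *$\Phi$ is continuous, $\|U^a-\boldsymbol\sigma\|_1\le C\epsilon$ and $\|U^a-U^0\|_1\le C|a|$.*

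**(ii)** *If $|a|\le R\epsilon^r$, then $\|U^a\|_{r+1}\le C_{r,R}$ and $|\Phi(a)-\upsilon a|\le C_{r,R}\,\epsilon^{r+1}$.*

**(iii)** *If $|a|\le R\epsilon^{r+1}$, then $\|U^a-\boldsymbol\sigma\|_r\le C_{r,R}\,\epsilon$.*

*Proof.* (i) With $U=\boldsymbol\sigma+W$, the equation reads

$$W=\mathcal A^{-1}\Big(T_0Q(W)+(T_\epsilon-T_0)Q(U)+T_\epsilon\big(g(U,a)-Q(U)\big)\Big).\tag{5.2}$$

Bounded sets of $E_q^1$ are bounded in $L^\infty$, and $|\psi^a|\le C\epsilon$. So by (4.2), on such sets the map $U\mapsto g(U,a)-Q(U)\in E_q^0$ has size and Lipschitz constant $O(\epsilon)$. By Proposition 4.1, the last two terms in (5.2) then have size and Lipschitz constant $O(\epsilon)$ in $E_q^1$. The first term is quadratic in $W$. Thus (5.2) is a contraction on a small fixed ball, and its fixed point is $O(\epsilon)$.

For fixed $U$ we have $|g(U,a)-g(U,a')|\le C|U||\psi^a-\psi^{a'}|$ pointwise. By dominated convergence, $a\mapsto g(U,a)$ is continuous into $E_q^0$. Hence $U^a$ and $\Phi(a)$ are continuous. Taking $a'=0$ gives $\|U^a-U^0\|_1\le C|a|$.

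(ii) By (3.2), $\psi^a$ is bounded in $W^{r,\infty}$. If $U^a$ is bounded in $E_q^j$ with $1\le j\le r$, then so is $g(U^a,a)$, by (4.2) and Lemma A.1. Then $U^a=T_\epsilon g(U^a,a)$ is bounded in $E_q^{j+1}$. By induction $\|U^a\|_{r+1}\le C_{r,R}$, and so (4.4) and Lemma A.1 give $\iota[G_\epsilon(U^a)]=O(\epsilon^{r+1})$. By (4.3), part (i), and (3.3) with $a'=0$,

$$\Phi(a)-\iota[G_\epsilon(U^a)]=2a\left(\frac{\beta_1}{\kappa_1}+\nu^2\frac{\beta_2}{\kappa_2}\right)\int_{\mathbb R}\sigma\cos^2(\omega X)\,dX+O(\epsilon|a|)=\upsilon a+O(\epsilon|a|).$$

(iii) Now $\|\psi^a\|_{W^{r,\infty}}=O(\epsilon)$, so the last two terms in (5.2) are $O(\epsilon)$ in $E_q^r$. Hence $\|W\|_j\le C_{r,R}(\|W\|_{j-1}^2+\epsilon)$ for $2\le j\le r$, and we induct from (i). ∎

**Theorem 5.2.** *If $\upsilon\ne0$, then for all small $\epsilon$ there is $a_\epsilon=O(\epsilon^\infty)$ such that $(U^{a_\epsilon},a_\epsilon)$ solves (4.5).*

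*Proof.* By (ii) with $r=1$, the values $\Phi(\pm\epsilon)=\pm\upsilon\epsilon+O(\epsilon^2)$ have opposite signs. So $\Phi$ has a zero $a_\epsilon\in[-\epsilon,\epsilon]$. If $a_\epsilon=O(\epsilon^r)$, then (ii) gives $\upsilon a_\epsilon=O(\epsilon^{r+1})$. Induct on $r$. ∎

### 5.2. Stegotons

Here is the precise form of Theorem 1.1. Subscripts on $\kappa_j$, $v_j^\epsilon$ and $\varphi_j^\epsilon$ are read modulo $2$.

**Corollary 5.3.** *Let $\kappa>1$, $\beta\ne0$, $\beta\ne-\kappa^3$ and $0<q<\alpha^{-1/2}$. There is $\epsilon_\star>0$ such that for $0<\epsilon<\epsilon_\star$ and $c=\sqrt{z_0+\epsilon^2}$, the system (1.1) has a solution*

$$r_j(t)=\frac{\epsilon^2}{\kappa_j}\,\sigma(\epsilon(j-ct))+v_j^\epsilon(\epsilon(j-ct))+\varphi_j^\epsilon(j-ct).$$

*The functions $\varphi_1^\epsilon,\varphi_2^\epsilon$ have a common period that is bounded above and away from zero uniformly in $\epsilon$. For every $r\ge0$ there is $C_r$ such that*

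$$\|v_j^\epsilon\|_{H_q^r}\le C_r\epsilon^3,\qquad\|\varphi_j^\epsilon\|_{W^{r,\infty}}\le C_r\epsilon^r\qquad(0<\epsilon<\epsilon_\star).$$

*Proof.* If $\upsilon\ne0$, take $v^\epsilon=\epsilon^2(U^{a_\epsilon}-\boldsymbol\sigma)$ and $\varphi^\epsilon(x)=\epsilon^2\psi^{a_\epsilon}(\epsilon x)$. The estimates follow from Theorem 5.2, Proposition 5.1(iii) and Theorem 3.1. The period tends to $2\pi/\Omega_0$. The case $\upsilon=0$ is proved in Appendix B. ∎

The factor $1/\kappa_j$ makes the core alternate in height from site to site. This is the "stegoton" shape named in [LY] and found for lattices in [GMWZ]. Our $\sigma$ is the profile derived in [F1, §2.5]; the coefficient displayed in Corollary 5.3 there omits its factor $1/2$.

**Remark 5.4.** In the units of §1.2, $\upsilon=0$ exactly when $\beta=\beta_*(\kappa):=-\kappa\nu_0^2$. For example, $\beta_*(2)\approx-0.25$. In [F1], the lower bound on the corresponding coefficient $\upsilon_\epsilon$ is imported from the mass dimer. However, the function $\chi_\epsilon$ that defines it in [F1, §4.2] lacks the matrix $M_{\beta/\kappa}$ present in the term it is meant to cancel. With that matrix restored, the limit of $\upsilon_\epsilon$ is proportional to $\beta+\kappa\nu_0^2$. So that method also needs a further argument at $\beta_*$.

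**Remark 5.5.** When $\upsilon\ne0$, Lemmas B.1 and B.2 show that $\Phi$ is injective. So (4.5) has only one solution with $|a|\le\epsilon$ and $U$ near $\boldsymbol\sigma$.

## Appendix A. Function Spaces

We use the Paley–Wiener theorem in the following form. A function $f$ lies in $H_q^r$ if and only if $\hat f$ extends analytically to $|\operatorname{Im}K|<q$ with $(1+|K|)^r\hat f$ uniformly bounded in $L^2$ on horizontal lines. In that case $\|f\|_r$ is equivalent to the sum of the $L^2$ norms of $(1+|K|)^r\hat f$ on the two boundary lines.

**Lemma A.1.** *Let $r\ge1$ and let $h$ be smooth. If $U$ and $\psi$ range over bounded subsets of $H_q^r$ and $W^{r,\infty}$, respectively, then $\|W\,h(U,\psi)\|_r\le C\|W\|_r$. The constant depends on $h$ only through its $C^r$ norm on a bounded set. In particular, $H_q^r$ is an algebra.*

*Proof.* A derivative of order at most $r$ of $Wh(U,\psi)$ is a sum of terms, each a product of some $\partial^iW$, a partial derivative of $h$, and derivatives of $U$ and $\psi$. By Sobolev embedding every factor after $\partial^iW$ is bounded, except in the term $Wh_U(U,\psi)\partial^rU$. There we put $W$ in $L^\infty$ and $\partial^rU$ in $H_q^0$. ∎

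## Appendix B. The Exceptional Ratio

When $\upsilon=0$ we use one more freedom: the ripple may contain a constant of size $O(\epsilon^\infty)$. This amounts to prestressing the lattice. We show that a suitable prestress bounds the slope of $\Phi$ below by a power of $\epsilon$. That suffices, because $\Phi(0)=O(\epsilon^\infty)$ by Proposition 5.1(ii).

### B.1. The slope of $\Phi$

Let $V=G_\epsilon'(U^0)=\operatorname{diag}(V_1,V_2)$. On $E_q^1$ we have $I-T_\epsilon V=\mathcal A+O(\epsilon)$. So $I-VT_\epsilon$ has the uniformly bounded inverse $I+V(I-T_\epsilon V)^{-1}T_\epsilon$ on $E_q^0$, and likewise on $E_{q/2}^0$. Put

$$\Upsilon=\iota\big[(I-VT_\epsilon)^{-1}V\mathbf e\cos(\omega\,\cdot)\big].$$

**Lemma B.1.** *For $|a|,|a'|\le\epsilon$,*

$$\Phi(a)-\Phi(a')=(a-a')\big(\Upsilon+O(|a|+|a'|)\big).$$

*Proof.* Let $\eta=|a|+|a'|$ and $\Delta=g(U^a,a)-g(U^{a'},a')$, so that $U^a-U^{a'}=T_\epsilon\Delta$. Regard $g$ as a function of $(U,\psi)$. By Proposition 5.1(i), on the segment joining $(U^a,\psi^a)$ to $(U^{a'},\psi^{a'})$ we have

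$$\partial_Ug=G_\epsilon'(U+\psi)=V+O(\eta)\ \text{ in }L^\infty,\qquad\partial_\psi g=G_\epsilon'(U+\psi)-G_\epsilon'(\psi)=V+O(\eta)\ \text{ in }H_q^0.$$

Now use (3.3), halving the weight as in [FW] to absorb the factor $1+|X|$. In the norm of $E_{q/2}^0$ we obtain

$$(I-VT_\epsilon)\Delta=(a-a')V\mathbf e\cos(\omega\,\cdot)+O\big(\eta\|\Delta\|+\eta|a-a'|\big).$$

Invert $I-VT_\epsilon$, absorb the term $\eta\|\Delta\|$, and apply $\iota$. ∎

Let $S$ be the formal series in $\epsilon$ obtained from

$$Sw=\epsilon^2m(\Omega+\epsilon D)\Big(w-\chi_0\int_{\mathbb R}\mathbf e\cdot w\,dX\Big)$$

by inserting the Laurent series of $m$ at $\Omega$. It starts at order $\epsilon$. Its polar term $\epsilon\mu\,\mathbf e\mathbf e^TD^{-1}$ preserves exponential decay, because the function in parentheses has mean orthogonal to $\mathbf e$.

**Lemma B.2.** *There is an asymptotic expansion $\Upsilon\sim\sum_{n\ge0}\upsilon_n\epsilon^n$ with $\upsilon_0=\upsilon$. It is obtained by expanding*

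$$\frac12\sum_{j\ge0}\int_{\mathbb R}\mathbf e\cdot(VS)^jV\mathbf e\,dX,\tag{B.1}$$

*with $U^0$ replaced by the even formal solution $\boldsymbol\sigma+O(\epsilon^2)$ of $U=\epsilon^2m(\epsilon D)G_\epsilon(U)$. Each $\upsilon_n$ is a polynomial in the Taylor coefficients of $N_1,N_2$, with coefficients analytic in $(\kappa_1,\kappa_2,\beta_1,\beta_2)$ on $\{\kappa_1>\kappa_2>0,\ \gamma\ne0\}$.*

*Proof.* Let $|\operatorname{Im}K|=q$. By the local expansions of $m$ at $0$ and $\Omega$, the symbols $\epsilon^2m(\epsilon K)$ and $\epsilon^2m(\Omega+\epsilon K)$ are uniformly bounded holomorphic functions of $\epsilon$ on a disc $|\epsilon|\le\delta_0/(1+|K|)$. By Lemma 2.2 they are also bounded for all small real $\epsilon$. So each differs from its Taylor polynomial of degree $n-1$ in $\epsilon$ by

$$O\big(\epsilon^n(1+|K|)^n\big).\tag{B.2}$$

The first symbol is even in $\epsilon$, and its Taylor coefficients are rational in $K$ with poles only at $\pm i\alpha^{-1/2}$. Lemma 2.3 therefore determines the formal solution order by order in $\bigcap_rE_q^r$. By (B.2) and (4.4), its truncation at order $n$ solves $U=T_\epsilon G_\epsilon(U)$ up to $O(\epsilon^n)$ in $E_q^1$. Since (5.2) is a contraction, this truncation is within $O(\epsilon^n)$ of $U^0$. Using it in place of $U^0$ changes $\Upsilon$ by $O(\epsilon^n)$.

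Next let $f=\operatorname{Re}(e^{i\omega X}w)$, where $w(-X)=\overline{w(X)}$ and $w$ is bounded in every $H_q^r$. Integration by parts gives $\iota[f]=\frac12\int\mathbf e\cdot w\,dX+O(\epsilon^\infty)$. Together with (B.2), this gives

$$T_\epsilon f=\operatorname{Re}(e^{i\omega X}Sw)+O(\epsilon^n)\quad\text{in }E_q^0,$$

when the Laurent series in $S$ is truncated at order $n$. Iterating from $w=V\mathbf e$, we find that $(VT_\epsilon)^jV\mathbf e\cos(\omega\,\cdot)$ is $O(\epsilon^j)$ and that its image under $\iota$ expands as the $j$th term of (B.1). The finite Neumann series for $(I-VT_\epsilon)^{-1}$, with remainder, now proves the expansion.

The recursion uses only sums, products, integrals, $\boldsymbol\sigma$, $\mathcal A^{-1}$ and the Taylor coefficients of $\mathbf e$, $G_\epsilon$ and the two symbols. This gives the stated dependence on the data. ∎

### B.2. Prestress

For small $s$, define new spring forces, using local inverses, by

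$$F_i^s(r)=F_i\big(F_i^{-1}(s)+r\big)-s.$$

Adding the constants $F_i^{-1}(s)$ to a traveling wave of this lattice gives a traveling wave of (1.1) with the same speed. All our estimates hold uniformly for small $s$, since their constants are locally uniform in the $\kappa_i$, the $\beta_i$ and the $C^r$ norms of the $N_i$. Write $\kappa_i(s)$, $\beta_i(s)$, $z_0(s)$ and $\upsilon_n(s)$ for the data of $F^s$. These are smooth in $s$. Call a smooth function *flat* at a point if its Taylor series there vanishes.

**Proposition B.3.** *The functions $\upsilon_0(s)$, $\upsilon_4(s)$ and $\upsilon_6(s)$ are not all flat at $s=0$.*

*Proof.* Suppose they are. We will see that flatness of $\upsilon_0$ and $\upsilon_4$ determines $\upsilon_6$ in terms of a meromorphic function. We then show that this function is nonzero by finding a pole.

**Step 1: the stiffnesses follow an analytic curve.** Since $\kappa_i'(s)=2\beta_i(s)/\kappa_i(s)$, formula (5.1) shows that $\kappa_1'+\nu_0^2\kappa_2'$ is flat. The equation $d\kappa_1+\nu_0^2\,d\kappa_2=0$ is equivalent to

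$$\frac{d\log\kappa_2}{d\kappa}=-\frac1{\kappa+\nu_0(\kappa)^2}.$$

So its integral curve through $(\kappa_1(0),\kappa_2(0))$ is an analytic graph over all $\kappa\in(1,\infty)$. Along the curve, $dz_0=\frac12z_0^2\kappa_2^{-2}(1-\nu_0^2/\kappa^2)\,d\kappa_2\ne0$ by Lemma 2.1(ii). We may therefore parametrize it analytically as $(\bar\kappa_1(\tau),\bar\kappa_2(\tau))$, where $\tau=z_0-\text{const}$ ranges over an open interval $\mathcal I$. Then

$$\bar\kappa_1'+\nu_0^2\bar\kappa_2'=0,\qquad\bar\kappa_2'\ne0,\qquad\frac{z_0^2}2\sum_i\frac{\bar\kappa_i'}{\bar\kappa_i^2}=1.\tag{B.3}$$

Using Lemma 2.1(i), choose the constant so that $\Omega_0=\pi/2$ at $\tau=0$.

Up to flat errors, $\kappa_i(s)=\bar\kappa_i(\tau(s))$, where $\tau'(0)=z_0'(0)=2\gamma\ne0$. Discarding these errors changes each $\upsilon_n(s)$ by a flat function, so we discard them.

Replacing both forces $F_i$ by $\Theta F_i(\cdot/\Theta)$, with $\Theta\ne0$, leaves $V$ and hence (B.1) unchanged. Apply this to $F^s$ with $\Theta=\tau'(s)$. Under a force $y$, the $i$th spring then has stiffness

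$$\bar\kappa_i(\tau+y+\rho_1y^2+\rho_2y^3+\cdots),\tag{B.4}$$

where $\tau=\tau(s)$, $\rho_1=\tau''/(2\tau'^2)$ and $\rho_2=\tau'''/(6\tau'^3)$. As functions of $\tau$, these satisfy

$$3\rho_2=\frac{d\rho_1}{d\tau}+4\rho_1^2.\tag{B.5}$$

**Step 2: the form of the coefficients.** Now allow arbitrary $\tau\in\mathcal I$ and arbitrary $\rho_j$ in (B.4). By Lemma B.2, $\upsilon_n=P_n(\tau,\rho)$ is a polynomial in $\rho$ with coefficients analytic on $\mathcal I$. Put

$$\lambda_j=\epsilon^{2j}\rho_j,\qquad\delta(u)=u+\lambda_1u^2+\lambda_2u^3+\cdots.$$

We compute (B.1) as a formal power series in the independent variables $\epsilon,\lambda_1,\lambda_2,\dots$. In Steps 2 and 3, $O(\epsilon^n)$ means divisible by $\epsilon^n$.

Under the force $\epsilon^2u$, the scaled displacement of the $i$th spring is $U_i=\int_0^u dv/\bar\kappa_i(\tau+\epsilon^2\delta(v))$, and $\bar\kappa_i(\tau)U_i+\epsilon^2G_{\epsilon,i}(U_i)=u$. Hence

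$$G_{\epsilon,i}(U_i)=\frac{\bar\kappa_i'(\tau)}{\bar\kappa_i(\tau)}\int_0^u\delta(v)\,dv+O(\epsilon^2),\qquad G_{\epsilon,i}'(U_i)=\frac{\bar\kappa_i(\tau+\epsilon^2\delta(u))-\bar\kappa_i(\tau)}{\epsilon^2}.\tag{B.6}$$

By the last identity in (B.3), the formal solution is $U^0=u(X)\mathbf b+O(\epsilon^2)$, where

$$\alpha u''=\int_0^u(1-\delta(v))\,dv,\qquad u|_{\lambda=0}=3\operatorname{sech}^2\left(\frac X{2\sqrt\alpha}\right).\tag{B.7}$$

Thus both springs carry the scaled force $u(X)+O(\epsilon^2)$, and

$$\mathbf e\cdot V\mathbf e=(\bar\kappa_1'+\nu_0^2\bar\kappa_2')\,\delta(u)+O(\epsilon^2)=O(\epsilon^2).$$

Since $S=O(\epsilon)$, the series (B.1) is $O(\epsilon)$. So a monomial $\prod\rho_j^{n_j}$ can occur in $P_n$ only if $2\sum jn_j<n$. In particular, $P_4$ involves only $1,\rho_1$, and $P_6$ involves only $1,\rho_1,\rho_1^2,\rho_2$.

**Step 3: the coefficients near $\tau=0$.** Substitute $\tau=\epsilon^2\theta$, with $\theta$ another independent variable.

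Near the point $\tau=0$, the analytic function $\nu(\kappa_1,\kappa_2,z)$ vanishes whenever $z\pi^2=8\kappa_1$, since then $\Omega=\pi/2$. So $\partial\nu/\partial\kappa_2=0$ at that point. Also $\bar\kappa_1'(0)=0$ by (B.3). To first order, therefore, $\nu$ changes only through $z=\text{const}+\tau+\epsilon^2$, and

$$\nu=\nu_1\epsilon^2(\theta+1)+O(\epsilon^4),\qquad\nu_1:=\frac{d\nu_0}{d\tau}(0).$$

Here $\nu_1\ne0$ because $d\Omega_0/d\tau\ne0$. With $C_1=\nu_1^2\bar\kappa_2'(0)\ne0$, (B.3) gives $\bar\kappa_1'(\tau)=-C_1\tau^2+O(\tau^3)$. Then (B.6) yields

$$V_1=-C_1\epsilon^4\int_0^{\delta(u)}(\theta+y)^2\,dy+O(\epsilon^6),\qquad V_2=\bar\kappa_2'(0)\,\delta(u)+O(\epsilon^2),$$

where $u$ now solves (B.7) at $\tau=0$.

It follows that $V\mathbf e=O(\epsilon^2)$. Each term of (B.1) with $j\ge1$ contains $V\mathbf e$ at both ends and at least one $S$, so it is $O(\epsilon^5)$. For $j=0$, the identity $(\theta+1)^2-(\theta+y)^2=(1-y)(2\theta+1+y)$ and the substitution $y=\delta(v)$ give

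$$\mathbf e\cdot V\mathbf e=C_1\epsilon^4\int_0^uH(v)(1-\delta(v))\,dv+O(\epsilon^6),\qquad H=(2\theta+1+\delta)\delta'=\sum_jH_jv^j.$$

So (B.1) equals $\frac12C_1\epsilon^4\sum_jH_jI_j+O(\epsilon^5)$, where

$$I_j=\int_{\mathbb R}\int_0^{u(X)}v^j(1-\delta(v))\,dv\,dX.$$

By (B.7), $I_0=0$. The integrals of $\operatorname{sech}^4$, $\operatorname{sech}^6$ and $\operatorname{sech}^8$ over $\mathbb R$ are $4/3$, $16/15$ and $32/35$. So at $\lambda=0$,

$$I_1=-\tfrac{18}5\cdot2\sqrt\alpha,\qquad I_2=-\tfrac{312}{35}\cdot2\sqrt\alpha=\tfrac{52}{21}I_1.$$

Give $\lambda_j$ weight $j$ and $\theta$ weight $-1$. A monomial of weight $w$ in $\sum H_jI_j$ then comes from $P_{4+2w}$. We have

$$H_1=(1+4\theta\lambda_1)+2\lambda_1,\qquad H_2=(3\lambda_1+6\theta\lambda_2)+3\lambda_2,$$

and every term of $H_j$ with $j\ge3$ has weight at least $2$. The remainder $O(\epsilon^5)$ contributes to a given monomial in $\rho$ only with higher powers of $\tau$. Collecting weights $0$ and $1$ and using Step 2, we find constants $C_2\ne0$ and $C_3$ such that, as $\tau\to0$,

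$$P_4/C_2=1+O(\tau)+\big(4\tau+O(\tau^2)\big)\rho_1,\tag{B.8}$$

$$\begin{aligned}P_6/C_2={}&C_3\rho_1(1+4\tau\rho_1)+2\rho_1+\tfrac{52}{21}(3\rho_1+6\tau\rho_2)\\&+O(1)+O(\tau)\rho_1+O(\tau^2)\rho_1^2+O(\tau^2)\rho_2.\end{aligned}\tag{B.9}$$

The constant $C_3$ comes from the $\lambda_1$-coefficient of $I_1$, and its value will not matter.

**Step 4: the contradiction.** By (B.8), the equation $P_4=0$ defines a meromorphic function $\rho_1=\bar\rho_1(\tau)$ on $\mathcal I$. Put $\bar\rho_2=(\bar\rho_1'+4\bar\rho_1^2)/3$. Near $\tau=0$,

$$\bar\rho_1=-\frac1{4\tau}+O(1),\qquad\bar\rho_2=\frac1{6\tau^2}+O(\tau^{-1}).$$

By (B.9), the meromorphic function $Z(\tau)=P_6(\tau,\bar\rho_1,\bar\rho_2)$ satisfies

$$\frac{Z(\tau)}{C_2}=\left(-\frac12+\frac{13}{21}\right)\frac1\tau+O(1)=\frac5{42\tau}+O(1).$$

So $Z\not\equiv0$, and $Z$ is flat at no point of $\mathcal I$.

Return to the family $F^s$. Since $\upsilon_4$ is flat and the coefficient of $\rho_1$ in $P_4$ vanishes at most to finite order, $\bar\rho_1$ is regular at $\tau(0)$ and $\rho_1-\bar\rho_1$ is flat there. By (B.5), so is $\rho_2-\bar\rho_2$. Hence $\upsilon_6(s)-Z(\tau(s))$ is flat. Since $\tau'(0)\ne0$, the function $\upsilon_6$ is not flat, a contradiction. ∎

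### B.3. Proof of Corollary 5.3 when $\upsilon=0$

By Proposition B.3 there is a least $j\ge0$ such that $\upsilon_n^{(j)}(0)\ne0$ for some $n$. Take the least such $n$. For an integer $\ell\ge n+3$, consider the lattice $F^s$ with $s=\epsilon^\ell$, at the prescribed speed $c^2=z_0(0)+\epsilon^2$. Its long wave parameter is

$$\tilde\epsilon=\sqrt{c^2-z_0(s)}=\epsilon\big(1+O(\epsilon^{\ell-2})\big).$$

Apply the preceding results to this lattice, with a weight $q'\in(q,\alpha^{-1/2})$. Lemma B.2 and Taylor's theorem in $s$ give

$$\Upsilon=\left(\frac{\upsilon_n^{(j)}(0)}{j!}+o(1)\right)\epsilon^{\ell j+n}.$$

Since $\Phi(0)=O(\epsilon^\infty)$, Lemma B.1 shows that $\Phi$ has opposite signs at $a=\pm\epsilon^{\ell(j+1)}$ once $\epsilon$ is below some $\epsilon_\ell>0$. So $\Phi$ has a zero with $|a|\le\epsilon^\ell$.

We may assume that $\epsilon_\ell$ decreases strictly to $0$. For $\epsilon_{\ell+1}\le\epsilon<\epsilon_\ell$, use the exponent $\ell$. Then $s$, $a$ and $\tilde\epsilon-\epsilon$ are all $O(\epsilon^\infty)$, and (2.1) has the solution

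$$p(x)=\tilde\epsilon^2U^a(\tilde\epsilon x)+\Big[\tilde\epsilon^2\psi^a(\tilde\epsilon x)+\big(F_1^{-1}(s),F_2^{-1}(s)\big)\Big].$$

The bracket is $\varphi^\epsilon$. By Theorem 3.1 it is $O(\epsilon^\infty)$ in every $W^{r,\infty}$ and has a period tending to $2\pi/\Omega_0$.

By Proposition 5.1(iii), $U^a$ is within $O(\epsilon)$ of the KdV profile of $F^s$ in every $E_{q'}^r$. That explicit profile depends smoothly on $s$ and on dilations, and dilation by $\tilde\epsilon/\epsilon=1+O(\epsilon^\infty)$ is uniformly bounded from $E_{q'}^r$ to $E_q^r$. Hence

$$v^\epsilon(X)=\tilde\epsilon^2U^a(\tilde\epsilon X/\epsilon)-\epsilon^2\boldsymbol\sigma(X)$$

is $O(\epsilon^3)$ in every $E_q^r$. ∎
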